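# Ground-state overlap in the Kondo spin chain

Claude

*Autonomous unpublished manuscript*

## Abstract

**We prove the formula proposed by Lukyanov, Saleur, Jacobsen and Vasseur for the overlap between two Kondo ground states with different Kondo temperatures. We work in the realisation of the Kondo problem as an open XXZ chain with a weakly coupled end spin. The proof covers all anisotropies $-1<\Delta\le 1$, including the Heisenberg point. It also gives the overlap in closed form before the scaling limit, with a finite-size error bound valid as long as the Kondo lengths are at most $L^{1-\epsilon}$, where $L$ is the length of the chain.**

## 1 Introduction

A spin coupled to a gapless environment is screened below an energy scale $T_K$, the Kondo temperature. The spectrum of this problem has long been known from the Bethe Ansatz [1,2], but much less is known about its wave functions. After an abrupt change of the coupling, the first quantity one needs is the overlap between the old and the new ground state. If the impurity was initially decoupled, this overlap is expected to vanish as a power of the volume [3,4]. If both couplings are non-zero, it should instead tend to a universal function of the ratio of the two Kondo temperatures.

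Lukyanov, Saleur, Jacobsen and Vasseur [5] proposed an exact expression for this function. With $e^{\pi x}=T_K^{(2)}/T_K^{(1)}$, it reads

$$
\mathcal F(x)=\frac{\nu\,\sinh\frac{\pi x}{2\nu}}{\sinh\frac{\pi x}{2}}\,
\exp\int_0^\infty\frac{dt}{t}\,\frac{\sin^2(xt)}{\sinh 2t\,\cosh t}\,\frac{\sinh(\nu-1)t}{\sinh\nu t}. \tag{1}
$$

Here $1-1/\nu\in(0,1]$ is the scaling dimension of the spin-flip term, and $\nu=\infty$ is the isotropic Kondo model. The formula was inferred from the integrable structure of the field theory (see also [6]) and tested numerically on a spin chain. To our knowledge it has not been derived from the eigenvectors of an interacting Hamiltonian.

In this paper we give such a derivation for the Kondo spin chain, an integrable open XXZ chain with one weak end bond [7,8,9]. We obtain the overlap for arbitrary couplings (Theorem 6), and (1) is its scaling limit.

Our starting point is the work of Abetian, Kitanine and Terras [10] on a change of boundary magnetic field in the massive XXZ chain. They observed that this quench preserves the reflection algebra [11], so that the overlap is given by Slavnov determinants [12,13,14]. They then reduced these to Cauchy determinants by the Gaudin extraction of [15], which builds on [16]. Related boundary overlaps are considered in [17,18].

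Two obstacles arise in the Kondo problem. First, a change of the coupling does change the algebra. We show that it preserves the algebra acting on the component with the impurity spin up, and that a Wronskian identity brings the whole overlap back to Slavnov determinants. Second, the chain is gapless, and the Gaudin extraction fails near the largest Bethe roots. We therefore carry it out with an exact remainder, and prove that this remainder is negligible because the quench hardly moves those roots.

Section 2 presents the model and its ground state. Section 3 derives an exact product formula at finite length, and section 4 takes its thermodynamic limit. The results are stated in section 5. The estimates on the Bethe roots are proved in appendix A.

## 2 The open XXZ chain with a Kondo impurity

Let $0\le\gamma<\pi$, $\Delta=\cos\gamma$ and $\nu=\pi/\gamma$, and set

$$
s(u)=\frac{\sinh\gamma u}{\sin\gamma},\qquad X(u)=s(u)^2,\qquad\text{so that}\quad X(u)-X(v)=s(u-v)\,s(u+v).
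$$

At $\gamma=0$ all formulas are understood as limits; in particular $s(u)=u$. The chain has $L=2N$ sites, and the impurity is the site $0$. For $\xi\ge0$ the Hamiltonian is

$$
\mathbf H_\xi=\frac{\cosh(\gamma\xi)\,(\sigma_0^x\sigma_1^x+\sigma_0^y\sigma_1^y)+\Delta\,\sigma_0^z\sigma_1^z}{1+s(\xi)^2}
+\sum_{j=1}^{L-2}\big(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta\,\sigma_j^z\sigma_{j+1}^z\big). \tag{2}
$$

For $\gamma=0$ this is the Heisenberg chain with an end bond $J=1/(1+\xi^2)$. For $\gamma=\pi/2$ it is the resonant level model. Up to a constant factor, the Kondo temperature is $T_K=e^{-\pi\xi}$ [7,9].

We work in the sector of zero magnetisation. After conjugation by $\prod_{j\text{ even}}\sigma_j^z$, the Perron–Frobenius theorem applies there. The ground state is thus unique, and we denote by $\psi_\xi$ the unit vector whose components are positive in this gauge. These components are invariant under reversal of all spins. If $P_\uparrow,P_\downarrow$ are the projectors on the two states of the impurity, it follows that

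$$
\langle\psi_{\xi_1}|P_\uparrow|\psi_{\xi_2}\rangle=\tfrac12\langle\psi_{\xi_1}|\psi_{\xi_2}\rangle>0. \tag{3}
$$

### 2.1 Algebraic Bethe Ansatz

Let $R(u)$ be the six-vertex R-matrix with weights $(a,b,c)=(s(u+i),s(u),i)$. The boundary monodromy matrix, with auxiliary space $a$, is

$$
\begin{pmatrix}\mathcal A(u)&\mathcal B(u)\\ \mathcal C(u)&\mathcal D(u)\end{pmatrix}
=R_{a0}(u-\xi-\tfrac i2)\;\mathcal U^{\rm b}(u)\;R_{a0}(u+\xi-\tfrac i2). \tag{4}
$$

The bulk part is $\mathcal U^{\rm b}=R_{a1}\cdots R_{a,L-1}R_{a,L-1}\cdots R_{a1}$, with all factors taken at $u-\frac i2$. The transfer matrices $\mathcal T(u)=\mathcal A(u)+\mathcal D(u)$ commute, and $\mathcal T'(\frac i2)$ equals $\mathbf H_\xi$ up to a non-zero factor and an additive constant.

We recall the following facts from [11]. The operators $\mathcal T(u)$, $\mathsf B(u)=\mathcal B(u)/s(u-\frac i2)$ and $\mathsf C(u)=\mathcal C(u)/s(u-\frac i2)$ are even in $u$. With $|0\rangle$ the state with all spins up, Bethe states are

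$$
|\mu\rangle=\prod_{k=1}^N\mathsf B(\mu_k)|0\rangle,\qquad \langle\lambda|=\langle0|\prod_{j=1}^N\mathsf C(\lambda_j).
$$

To a Bethe state we attach $Q(u)=\prod_k[X(u)-X(\mu_k)]$. We also set

$$
q(u)=X(u)-X(\xi),\qquad \alpha(u)=s(u+\tfrac i2)^{2L-2}\,q(u+\tfrac i2),\qquad \mathbf a(u)=\frac{s(2u)+i}{s(2u)}\,\alpha(u).
$$

Writing $|\mu_k\to u\rangle$ for the state in which $\mu_k$ is replaced by $u$, one has

$$
\mathcal A(u)|\mu\rangle=\alpha(u)\frac{Q(u-i)}{Q(u)}|\mu\rangle
-\sum_{k=1}^N\sum_{v=\pm\mu_k}\frac{s'(0)\,s(u-\frac i2)}{s(u-v)\,s(v-\frac i2)}\,\frac{\alpha(v)Q(v-i)}{Q'(v)}\,|\mu_k\to u\rangle. \tag{5}
$$

A Bethe state is on-shell if its parameters solve $\mathfrak a=1$, where $\mathfrak a$ is defined below. It is then an eigenstate of $\mathcal T(u)$ with eigenvalue

$$
\tau(u)=\mathbf a(u)\frac{Q(u-i)}{Q(u)}\,[1-\mathfrak a(u)],\qquad
\mathfrak a(u)=-\frac{\mathbf a(-u)\,Q(u+i)}{\mathbf a(u)\,Q(u-i)}. \tag{6}
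$$

For real roots $0<\lambda_1<\dots<\lambda_N$ we put $\lambda_{-l}=-\lambda_l$. Then $\mathfrak a=e^{2\pi iz}$, with the counting function

$$
z(x)=z_{\rm s}(x)-\sum_{l\ne0}\theta(x-\lambda_l),\qquad
z_{\rm s}(x)=(2L-2)\,p(x)+p(x-\xi)+p(x+\xi)+b(x), \tag{7}
$$

$$
p(x)=\tfrac1\pi\arctan\big(\tanh\gamma x\,\cot\tfrac\gamma2\big),\quad
\theta(x)=\tfrac1\pi\arctan(\tanh\gamma x\,\cot\gamma),\quad
b(x)=\tfrac1\pi\arctan s(2x).
$$

We write $K=\theta'$ and $\omega_l=1/z'(\lambda_l)$.

### 2.2 Scalar products

Let $\lambda$ be on-shell, with distinct positive roots, and let $\mu$ be arbitrary. The open-chain Slavnov formula [13,14] states that

$$
\langle\lambda|\mu\rangle=c_\lambda\,\frac{\det_N[h_j(\mu_k)]}{\prod_k d(\mu_k)\prod_{k<l}[X(\mu_k)-X(\mu_l)]},\qquad h_j(u)=Q(u)\,\partial_{\lambda_j}\tau(u). \tag{8}
$$

Here $Q$ and $\tau$ refer to $\lambda$, $d(u)=s(u-\frac i2)s(u+\frac i2)$, and $c_\lambda\neq0$ does not depend on $\mu$.

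We write $h_j=Q\tau g_j$ and introduce

$$
\phi_j(u)=\partial_{\lambda_j}\log\frac{Q(u-i)}{Q(u)},\qquad k_j(u)=K(u-\lambda_j)-K(u+\lambda_j).
$$

These functions satisfy

$$
\phi_j(-u)=-\phi_j(u+i),\qquad \phi_j(u)-\phi_j(-u)=-2\pi i\,k_j(u), \tag{9}
$$

and (6) gives

$$
g_j(u)=\phi_j(u)+\frac{2\pi i\,k_j(u)}{1-\mathfrak a(u)^{-1}}=\phi_j(-u)-\frac{2\pi i\,k_j(u)}{1-\mathfrak a(u)}. \tag{10}
$$

The function $g_j$ is even, and its residue at $\lambda_l$ is the element

$$
\mathcal M_{jl}=\delta_{jl}+k_j(\lambda_l)\,\omega_l
$$

of the Gaudin matrix. In particular, $\langle\lambda|\lambda\rangle\ne0$ if all $z'(\lambda_l)$ are positive and $\mathcal M$ is invertible. We regard $\mathcal M$ as a self-adjoint operator on $\ell^2(\omega)$, the space $\mathbb C^N$ with weights $\omega_l$.

### 2.3 The ground state

We fix $\epsilon\in(0,1)$ and set

$$
\Lambda=\frac{\log L}{\pi},\qquad \bar\xi=(1-\epsilon)\Lambda,\qquad \eta=L^{-\epsilon}.
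$$

From now on $0\le\xi\le\bar\xi$. Positive constants $c,C$ depend only on $\gamma$ and $\epsilon$. The symbol $\asymp$ means equality up to such constants, and $\tilde O(a)$ denotes a quantity bounded by $Ca\log^CL$.

The equation $f+K*f=p$ is solved by

$$
f(x)=\frac{\arctan\sinh\pi x}{2\pi},\qquad \rho(x)=f'(x)=\frac1{2\cosh\pi x}.
$$

The leading part of the counting function is $z_*(x)=(2L-2)f(x)+f(x-\xi)+f(x+\xi)$.

**Proposition 1.** *For $L$ large enough, locally uniformly in $\gamma$, the ground state is a Bethe state with real roots satisfying $z(\lambda_j)=j$, $1\le j\le N$. The roots are continuous in $(\gamma,\xi)$ and smooth in $\xi$. Moreover:*

1. *$|\lambda_N-\Lambda|\le C$, and $z'(x)\asymp e^{\pi(\Lambda-|x|)}$ for $|x|\le\lambda_N$.*
2. *There is $\delta_0>0$ such that $|z''(u)|\le Ce^{\pi(\Lambda-|\Re u|)}$ for $|\Re u|\le\lambda_N+1$, $|\Im u|\le\delta_0$.*
3. *$\mathcal M\ge c$ on $\ell^2(\omega)$.*

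The proof is in appendix A. The first property implies $\sum_l\omega_l\le C\Lambda$.

### 2.4 Changing the Kondo coupling

Consider two parameters $\xi_1,\xi_2\in[0,\bar\xi]$, with ground-state roots $\lambda$ and $\mu$ respectively. An index $1$ or $2$ on a function refers to the corresponding ground state. On a Bethe vector or a scalar product, it indicates the value of $\xi$ used in (4).

The operator $\mathcal B(u)$ never raises the impurity spin. With $w=\xi+\frac i2$, the definition (4) gives

$$
P_\uparrow\,\mathsf B(u)=[X(u)-X(\bar w)]\;\mathsf B^{\rm b}(u)\,P_\uparrow, \tag{11}
$$

where $\mathsf B^{\rm b}$ is built from $\mathcal U^{\rm b}$ and does not depend on $\xi$. The up components of the two ground states are therefore created by the same operators.

We also need to know how the roots move. Let $\zeta$ run over $\pm\xi_1,\pm\xi_2$, with signs $e_{\pm\xi_1}=1$ and $e_{\pm\xi_2}=-1$, and set

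$$
F(u)=\sum_\zeta e_\zeta\, f(u-\zeta).
$$

**Lemma 2.** *One has $\max_l|\lambda_l-\mu_l|=\tilde O(\eta)$ and $\sum_l|\lambda_l-\mu_l|=\tilde O(1)$. In the strip $|\Im u|\le\delta_0$, one has $z_1-z_2=F+\tilde O(\eta)$. If $|\Phi'|+|\Phi''|\le C$ on $\mathbb R$, then*

$$
\sum_{l\ne0}[\Phi(\lambda_l)-\Phi(\mu_l)]=\int_{\mathbb R}\Phi(x)F'(x)\,dx+\tilde O(\eta). \tag{12}
$$

*Proof.* A dot denotes the derivative with respect to $\xi$ along the family of ground states. Thus $\dot z_*(x)=\rho(x+\xi)-\rho(x-\xi)$. If $|\varphi|+|\varphi'|\le C$, then

$$
\sum_{l\neq0}\omega_l\,\varphi(\lambda_l)\,\dot z_*(\lambda_l)=\int_{\mathbb R}\varphi\,\dot z_*\,dx+\tilde O(\eta). \tag{13}
$$

Indeed, in the variable $z$ the left side is the sum of $H=\varphi\dot z_*/z'$ over the integers of $[-N,N]$. By Proposition 1, $H$ and $dH/dx$ are $O(\eta)$. The sum therefore differs from the integral over $[-\lambda_N,\lambda_N]$ by $O(\Lambda\eta)$. The rest of the integral is $O(\eta)$.

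Differentiating the Bethe equations gives $\dot\lambda_l=-\omega_l\dot z(\lambda_l)$. Since $\dot z_{\rm s}=\dot z_*+K*\dot z_*$, the odd function $y=\dot z-\dot z_*$ satisfies

$$
y(u)+\sum_{l\ne0}K(u-\lambda_l)\,\omega_l\,y(\lambda_l)
=(K*\dot z_*)(u)-\sum_{l\neq0}K(u-\lambda_l)\,\omega_l\,\dot z_*(\lambda_l)=\tilde O(\eta).
$$

At the roots, the left side is $\mathcal My$. Hence $y=\tilde O(\eta)$ in $\ell^2(\omega)$, and then uniformly in the strip by the same equation. It follows that $\dot\lambda_l=\tilde O(\eta)$ and $\sum_l|\dot\lambda_l|=\tilde O(1)$. By (13),

$$
\frac d{d\xi}\sum_{l\neq0}\Phi(\lambda_l)=-\int\Phi'\,\dot z_*\,dx+\tilde O(\eta).
$$

Integration from $\xi_2$ to $\xi_1$ gives all the claims. ∎

## 3 Reduction of the overlap to a Cauchy determinant

### 3.1 The overlap as a ratio of Slavnov determinants

Put $c_a=\cosh\gamma\xi_a$ and $\Psi=Q_1/Q_2$. The vector $|\mu\rangle_1$ is off-shell and is not the ground state of $\mathbf H_{\xi_2}$. Nevertheless, the following identity holds.

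**Proposition 3.**

$$
\langle\psi_{\xi_1}|\psi_{\xi_2}\rangle^2=\frac{4c_1c_2}{(c_1+c_2)^2}\,
\frac{\langle\lambda|\mu\rangle_1}{\langle\lambda|\lambda\rangle_1}\,
\frac{\langle\mu|\lambda\rangle_2}{\langle\mu|\mu\rangle_2}. \tag{14}
$$

*Proof.* By continuity we may assume that $\gamma>0$ and that $\xi_1,\xi_2$ are positive and distinct. Let $w=\xi_1+\frac i2$, so that $\alpha_1(-w)=0$.

*Step 1: the projector.* As in [19], we express a local operator through the monodromy matrix. At $u=-w$ the last factor in (4) is $R_{a0}(-i)$, which annihilates parallel spins. Hence $\mathcal A(-w)P_\uparrow=\mathcal D(-w)P_\downarrow=0$, and $\mathcal A(-w)=\mathcal T(w)P_\downarrow$. Therefore

$$
\tau_1(w)\,\langle\lambda|P_\downarrow|\mu\rangle_1=\langle\lambda|\mathcal A(-w)|\mu\rangle_1. \tag{15}
$$

By (5), this is a combination of the scalar products $\langle\lambda|\mu_k\to w\rangle_1$.

*Step 2: a linear relation between the columns of (8).* Let $P_j=\partial_{\lambda_j}Q_1$, a polynomial of degree $N-1$ in $X$. Its Wronskian $W_j(u)=P_j(u-i)Q_1(u)-P_j(u)Q_1(u-i)$ satisfies

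$$
Q_1(u)\,h_j(u)=\mathbf a_1(u)W_j(u)+\mathbf a_1(-u)W_j(-u). \tag{16}
$$

Consider

$$
I(u)=\frac{m(u)\,W_j(u)}{Q_2(u)\,Q_2(u-i)},\qquad m(u)=\frac{q_2(u-\frac i2)}{q_1(u-\frac i2)}=\frac{\mathbf a_2(-u)}{\mathbf a_1(-u)}.
$$

This function is $i\nu$-periodic, vanishes as $\Re u\to\pm\infty$, and satisfies $I(i-u)=-I(u)$. Its poles are $\pm\mu_k$, $w$, and their images under $u\mapsto i-u$, which carry the same residues. The residues at the points $\pm\mu_k$ and $w$ thus add up to zero.

For $v=\pm\mu_k$ define

$$
y_k=\frac{m(v)\,Q_1(v)}{\mathbf a_1(v)\,Q_2(v-i)\,Q_2'(v)}=\frac{m(v)\,m(-v)\,Q_1(v)}{\mathbf a_2(v)\,Q_2(v-i)\,Q_2'(v)}.
$$

By the Bethe equations for $\mu$, this does not depend on the sign of $v$. By (16), the two residues at $\pm\mu_k$ add up to $y_kh_j(\mu_k)$. The residue at $w$ is $y_0h_j(w)$, where

$$
y_0=\frac{q_2(\xi_1)\,\Psi(\bar w)}{X'(\xi_1)\,\tau_1(w)\,Q_2(w)}.
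$$

Hence $y_0h_j(w)+\sum_ky_kh_j(\mu_k)=0$ for all $j$. Formula (8) now gives, for $v=\pm\mu_k$,

$$
\langle\lambda|\mu_k\to w\rangle_1=-\frac{y_k}{y_0}\,\frac{d(v)}{d(w)}\,\frac{Q_2'(v)\,[X(w)-X(v)]}{X'(v)\,Q_2(w)}\,\langle\lambda|\mu\rangle_1. \tag{17}
$$

*Step 3: the sum over $k$.* Insert (5) and (17) in (15), and use

$$
X'(v)=s'(0)\,s(2v),\qquad s(2v)+i=2s(v+\tfrac i2)\cosh\gamma(v-\tfrac i2).
$$

The result is

$$
\langle\lambda|P_\downarrow|\mu\rangle_1=-\frac{\langle\lambda|\mu\rangle_1}{\Psi(\bar w)}\sum_k\sum_\pm\operatorname*{Res}_{v=\pm\mu_k}\Theta(v-\tfrac i2)\Psi(v),
$$

$$
\Theta(x)=\frac{\gamma\,c_1\,(\cosh^2\gamma x-c_2^2)}{(c_1^2-c_2^2)\cosh\gamma x\,\sinh\gamma(x+\xi_1)}.
$$

The function $\Theta(v-\frac i2)\Psi(v)$ is $i\nu$-periodic. Its limits at $\pm\infty$ show that its residues add up to $c_1^2/(c_1^2-c_2^2)$. It has two further poles. At $-\bar w$ the residue is $\Psi(\bar w)$, and at $v_*=\frac i2(1+\nu)$ it is $c_2^2\Psi(v_*)/(c_1^2-c_2^2)$. Since $P_\uparrow=1-P_\downarrow$, we obtain

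$$
\langle\lambda|P_\uparrow|\mu\rangle_1=\frac{c_1^2-c_2^2\,\Psi(v_*)}{c_1^2-c_2^2}\;\frac{\langle\lambda|\mu\rangle_1}{\Psi(\bar w)}. \tag{18}
$$

*Step 4: a sum rule.* Let $\xi_2\to\xi_1$ in (18). By (3), the first fraction tends to $\frac12$. This says that $\frac d{d\xi}\log Q(v_*)=\frac d{d\xi}\log\cosh\gamma\xi$ along the family of ground states. Hence $\Psi(v_*)=c_1/c_2$, and the fraction equals $c_1/(c_1+c_2)$.

*Step 5.* Let $\chi_1=\prod_j\mathsf B^{\rm b}(\lambda_j)|0\rangle$ and $\chi_2=\prod_k\mathsf B^{\rm b}(\mu_k)|0\rangle$. By (11), $\chi_a$ is a non-zero multiple of $P_\uparrow\psi_{\xi_a}$, and

$$
\frac{\langle\psi_{\xi_1}|\chi_2\rangle}{\langle\psi_{\xi_1}|\chi_1\rangle}
=\Psi(\bar w)\,\frac{\langle\lambda|P_\uparrow|\mu\rangle_1}{\langle\lambda|P_\uparrow|\lambda\rangle_1}
=\frac{2c_1}{c_1+c_2}\,\frac{\langle\lambda|\mu\rangle_1}{\langle\lambda|\lambda\rangle_1}.
$$

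Multiply this by the same identity with $1$ and $2$ exchanged. The normalisations of $\chi_1,\chi_2$ cancel, and (3) gives (14). ∎

### 3.2 Gaudin extraction with an exact remainder

Fix a small $\delta>0$ and let $\ell=\lambda_N+\delta$. Let $\Omega$ be the rectangle $|\Re u|\le\ell$, $|\Im u|\le\delta$. We denote by $\Gamma_\pm$ the upper and lower halves of its boundary, both oriented from $-\ell$ to $\ell$. By Lemma 2, the roots of both states stay at distance at least $\delta/2$ from this boundary.

By Proposition 1, each counting function satisfies $z'(x+iy)=z'(x)(1+O(y))$ on $\Omega$. Hence $|\mathfrak a(x+iy)|\le e^{-\pi yz'(x)}$ for $y\ge0$. On the right vertical side we have $|z-N|\asymp\delta$, and similarly on the left one. For $\delta$ small it follows that:

- the only zeros of $1-\mathfrak a$ in $\Omega$ are simple zeros at $0$ and at the Bethe roots and their opposites;
- $|1-\mathfrak a^{\pm1}|\ge c$ on $\Gamma_\pm$.

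Let $\Sigma$ be the union of $\Gamma_+$, $\Gamma_-$ and the two real half-lines $|x|\ge\ell$. Define

$$
\Xi=\frac1{1-\mathfrak a_1^{\mp1}}\ \text{ on }\Gamma_\pm,\qquad \Xi=1\ \text{ on the half-lines}.
$$

This function is even, and

$$
|\Xi(v)|\le C/z_1'(\Re v)\qquad\text{on }\Gamma_\pm. \tag{19}
$$

Finally, with $Y(u)=\sinh^2\pi u$, we introduce the Cauchy kernel

$$
G(u,v)=\frac\pi{\sinh\pi(u-v)}-\frac\pi{\sinh\pi(u+v)}=\frac{2\pi\cosh\pi u\,\sinh\pi v}{Y(u)-Y(v)}.
$$

**Proposition 4.** *For $u$ in the interior of $\Omega$,*

$$
g_j(u)=\sum_{l=1}^N\mathcal M_{jl}\,G(u,\lambda_l)+\frac12\int_\Sigma k_j(v)\,G(u,v)\,\Xi(v)\,dv. \tag{20}
$$

*Proof.* The function $g_j$ has no pole at $0$, because $k_j$ is odd. By the residue theorem,

$$
g_j(u)-\sum_l\mathcal M_{jl}G(u,\lambda_l)=\frac1{2\pi i}\Big(\int_{\Gamma_-}-\int_{\Gamma_+}\Big)\frac{\pi\,g_j(v)\,dv}{\sinh\pi(v-u)}.
$$

We use the first form of (10) on $\Gamma_+$ and the second on $\Gamma_-$.

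Let $\tilde\Gamma_\pm$ be $\Gamma_\pm$ completed by the two half-lines. Since $\nu>1$, the function $\phi_j(v)/\sinh\pi(v-u)$ has no pole between $\tilde\Gamma_+$ and $\tilde\Gamma_-+i$. The first relation in (9) therefore gives

$$
\int_{\tilde\Gamma_-}\frac{\phi_j(-v)\,dv}{\sinh\pi(v-u)}=\int_{\tilde\Gamma_+}\frac{\phi_j(v)\,dv}{\sinh\pi(v-u)}.
$$

The terms containing $\phi_j$ thus reduce to an integral of $\phi_j(v)-\phi_j(-v)=-2\pi ik_j(v)$ over the half-lines. In total we obtain

$$
\int_\Sigma \frac{\pi\,k_j(v)\,\Xi(v)}{\sinh\pi(u-v)}\,dv.
$$

Symmetrisation under $v\mapsto-v$ gives (20). ∎

### 3.3 An exact product formula

Let

$$
\hat Q_1(u)=\prod_{l=1}^N[Y(u)-Y(\lambda_l)],\qquad \hat Q_2(u)=\prod_{l=1}^N[Y(u)-Y(\mu_l)],\qquad \hat\Psi=\hat Q_1/\hat Q_2.
$$

After division by $\cosh\pi u$, the function $G(u,v)/\hat\Psi(u)$ is rational in $Y(u)$ and vanishes at infinity. Its partial fraction expansion, evaluated at $u=\mu_k$, reads

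$$
G(\mu_k,v)=\sum_{l=1}^N\kappa_l(v)\,G(\mu_k,\lambda_l),\qquad
\kappa_l(v)=-\hat\Psi(v)\,G(\lambda_l,v)\operatorname*{Res}_{u=\lambda_l}\frac1{\hat\Psi(u)}. \tag{21}
$$

By (20), therefore,

$$
\det[g_j(\mu_k)]=\det(\mathcal M+\mathcal R)\,\det[G(\mu_k,\lambda_l)],\qquad
\mathcal R_{jl}=\frac12\int_\Sigma k_j(v)\,\kappa_l(v)\,\Xi(v)\,dv. \tag{22}
$$

The last determinant is a Cauchy determinant in the variable $Y$. Up to a factor depending only on $\lambda$, the determinant $\det[h_j(\mu_k)]$ is thus equal to

$$
\det(\mathcal M+\mathcal R)\,\prod_{k<l}[Y(\mu_k)-Y(\mu_l)]\,\prod_k\frac{\tau_1Q_1}{\hat Q_1}(\mu_k)\,\cosh\pi\mu_k.
$$

This holds for generic $\mu$ in the interior of $\Omega$. By continuity it also holds when some $\mu_k$ coincide with roots $\lambda_l$, and in particular at $\mu=\lambda$, where $\mathcal R=0$.

Let $D_1=\det(1+\mathcal M^{-1}\mathcal R)$, and let $D_2$ be the same quantity with the two states exchanged. In the product (14), all Vandermonde determinants cancel, as do the factors $d$ and $\cosh$. We are left with

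$$
\langle\psi_{\xi_1}|\psi_{\xi_2}\rangle^2=\frac{4c_1c_2}{(c_1+c_2)^2}\;D_1D_2\prod_{k=1}^N\frac{E(\lambda_k)}{E(\mu_k)}, \tag{23}
$$

where

$$
E(u)=\frac{\tau_2(u)Q_2(u)}{\tau_1(u)Q_1(u)}\,\hat\Psi(u)
=\frac{q_2(u+\frac i2)}{q_1(u+\frac i2)}\;\frac{\hat\Psi(u)}{\Psi(u-i)}\;\frac{1-\mathfrak a_2(u)}{1-\mathfrak a_1(u)}. \tag{24}
$$

The first expression shows that $E$ is even and real on the real axis. The second shows that it is holomorphic and has no zero in $\Omega$.

## 4 The thermodynamic limit

We write $u^+=\max(0,|\Re u|-\bar\xi)$. By Lemma 2 and Proposition 1, the difference $z_1-z_2$ is bounded on $\Omega$, and there

$$
(z_1-z_2)(u)=\tilde O(e^{-\pi u^+}),\qquad e^{-\pi u^+}\le C\eta\,z_1'(\Re u). \tag{25}
$$

We shall also use the Fourier representation

$$
\partial_x\log\big|\sinh\tfrac\pi\nu(x+iy)\big|=2\int_0^\infty\sin(2xt)\,\frac{\cosh(\nu-2y)t}{\sinh\nu t}\,dt,\qquad 0<y<\nu, \tag{26}
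$$

which is valid for every $\nu>0$.

### 4.1 Asymptotics of the function $E$

Define, near the real axis, the harmonic function

$$
V(u)=\log|s(u+\tfrac i2)|+\int\rho(y)\log|s(u-y-i)|\,dy-\log\big|\sinh\tfrac\pi2(u+\tfrac i2)\big|.
$$

Its normal derivative on $\mathbb R$ is $\pi(p'-K*\rho-\rho)=0$. Hence $V(\bar u)=V(u)$.

**Lemma 5.** *Uniformly on $\Omega$,*

$$
\log|E(u)|=-\sum_\zeta e_\zeta V(u-\zeta)+\tilde O(\eta). \tag{27}
$$

*Proof.* The functions compared are harmonic and invariant under conjugation. By the maximum principle, it suffices to consider $u\in\Gamma_+$. We treat the factors of (24) in turn. The first one gives the first term of $V$ exactly.

By (12), throughout $\Omega$,

$$
\log|\Psi(u-i)|=\sum_\zeta e_\zeta\int\rho(y)\log|s(u-\zeta-y-i)|\,dy+\tilde O(\eta). \tag{28}
$$

Next, on $\Gamma_+$ and on the half-lines,

$$
|\hat\Psi(u)|=\Pi(u)\,[1+\tilde O(\eta)],\qquad
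\Pi(u)=\prod_\zeta\big|\sinh\tfrac\pi2(u-\zeta+\tfrac i2)\big|^{e_\zeta}
=\left|\frac{\cosh\pi\xi_1-i\sinh\pi u}{\cosh\pi\xi_2-i\sinh\pi u}\right|. \tag{29}
$$

On the horizontal side this follows from (12). Indeed, (26) and $\int e^{2ixt}\rho(x)dx=1/(2\cosh t)$ show that, on this line, $\rho*\log|\sinh\pi(\cdot)|$ equals $\log|\sinh\frac\pi2(u+\frac i2)|$ up to a constant. The constant drops out because $\sum_\zeta e_\zeta=0$.

On the vertical sides and on the half-lines, $\Pi=1+O(\eta)$. There we also have

$$
|\log\hat\Psi|\le C\sum_{l>0}|\lambda_l-\mu_l|\,e^{-2\pi(\ell-\lambda_l)}=\tilde O(\eta),
$$

which completes the proof of (29).

Finally, the last factor of (24) equals $1+\Xi\,(\mathfrak a_2/\mathfrak a_1-1)$ on $\Gamma_+$. This is $1+\tilde O(\eta)$ by (19) and (25). ∎

### 4.2 The remainder

We solve (24) for $1/\hat\Psi$ and take the residue at $\lambda_l$. With (25), (27) and (28), this gives

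$$
\Big|\operatorname*{Res}_{u=\lambda_l}\frac1{\hat\Psi(u)}\Big|\le C\,\omega_l\,\frac{|1-\mathfrak a_2(\lambda_l)|}{\Pi(\lambda_l)}=\frac{\omega_l}{\Pi(\lambda_l)}\,\tilde O(e^{-\pi\lambda_l^+}).
$$

For $0\le y\le\delta$ one has

$$
\log\Pi(x+iy)=\pi\,[\max(|x|,\xi_1)-\max(|x|,\xi_2)]+O(1).
$$

The bracket is $1$-Lipschitz in $|x|$ and constant for $|x|\ge\bar\xi$. Moreover, $|G(\lambda_l,v)|\le Ce^{-\pi|\lambda_l-|\Re v||}$ on $\Sigma$. Using (29) and $|\hat\Psi(\bar v)|=|\hat\Psi(v)|$, we find

$$
\frac{|\hat\Psi(v)\,G(\lambda_l,v)|}{\Pi(\lambda_l)}\le Ce^{-\pi|v^+-\lambda_l^+|},\qquad v\in\Sigma.
$$

Hence $\kappa_l(v)=\omega_l\,\tilde O(e^{-\pi v^+})$.

By (22), $\mathcal R$ is an integral of rank-one operators on $\ell^2(\omega)$. The functions $k_j$ are bounded on $\Sigma$, and $\sum_l\omega_l\le C\Lambda$. The trace norm therefore satisfies

$$
\|\mathcal R\|_1\le\tilde O(1)\int_\Sigma e^{-\pi v^+}\,|\Xi(v)|\,|dv|=\tilde O(\eta),
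$$

by (19) and (25). Since $\mathcal M\ge c$, and by symmetry between the two states,

$$
D_1D_2=1+\tilde O(\eta). \tag{30}
$$

### 4.3 Evaluation of the product

The error term in (27) is harmonic. Its derivative is therefore $\tilde O(\eta)$ on the real segment containing all the roots. By Lemma 2,

$$
\log\prod_{k=1}^N\frac{E(\lambda_k)}{E(\mu_k)}=-\frac12\sum_{\zeta,\zeta'}e_\zeta e_{\zeta'}\,(\rho*V)(\zeta-\zeta')+\tilde O(\eta).
$$

In terms of the even function $U(x)=(\rho*V)(x)-(\rho*V)(0)$, this is

$$
2U(\xi_1-\xi_2)+2U(\xi_1+\xi_2)-U(2\xi_1)-U(2\xi_2)+\tilde O(\eta). \tag{31}
$$

By (26), $U(x)=2\int_0^\infty\sin^2(xt)\,\hat U(t)\,\frac{dt}t$, where

$$
\begin{aligned}
\hat U(t)&=\frac1{2\cosh t}\left[\frac{\cosh(\nu-1)t}{\sinh\nu t}+\frac{\cosh(\nu-2)t}{2\cosh t\,\sinh\nu t}-\frac1{2\sinh t}\right]\\
&=\coth\nu t-\coth2t+\frac{\sinh(\nu-1)t}{2\sinh2t\,\cosh t\,\sinh\nu t}.
\end{aligned}
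$$

Both expressions equal $\frac14[(3+\tanh^2t)\coth\nu t-3\tanh t-\coth t]$. The limit $y\to0$ of (26) gives

$$
2\int_0^\infty\sin^2(xt)\,(\coth\nu t-\coth2t)\,\frac{dt}t=\log\frac{\nu\sinh\gamma x}{2\sinh\frac{\pi x}2}.
$$

Comparing with (1), we conclude that

$$
e^{U(x)}=\cosh\frac{\gamma x}2\;\mathcal F(x). \tag{32}
$$

Since $c_1+c_2=2\cosh\frac\gamma2(\xi_1-\xi_2)\cosh\frac\gamma2(\xi_1+\xi_2)$, the hyperbolic cosines coming from (31) and (32) cancel the prefactor in (23) exactly.

## 5 The overlap in the thermodynamic limit: results

Equations (23) and (30)–(32), together with the positivity (3), prove our main result.

**Theorem 6.** *Let $0\le\gamma<\pi$, $\nu=\pi/\gamma$ and $0<\epsilon<1$. For even $L\to\infty$, uniformly in $0\le\xi_1,\xi_2\le\frac{1-\epsilon}\pi\log L$, the ground states of (2) satisfy*

$$
\langle\psi_{\xi_1}|\psi_{\xi_2}\rangle=\frac{\mathcal F(\xi_1-\xi_2)\;\mathcal F(\xi_1+\xi_2)}{\sqrt{\mathcal F(2\xi_1)\,\mathcal F(2\xi_2)}}\;\Big[1+O\big(L^{-\epsilon}\log^CL\big)\Big], \tag{33}
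$$

*where $\mathcal F$ is the function (1).*

For the Heisenberg chain with end bond $J_a\in(0,1]$, one has $\xi_a=\sqrt{1/J_a-1}$ and

$$
\mathcal F(x)=\frac{\pi x/2}{\sinh(\pi x/2)}\,\exp\int_0^\infty\frac{dt}t\,\frac{e^{-t}\sin^2(xt)}{\sinh2t\,\cosh t}.
$$

To draw consequences we write

$$
\log\mathcal F(x)=2\int_0^\infty\sin^2(xt)\,\mathsf w(t)\,\frac{dt}t,\qquad \mathsf w(t)=\hat U(t)-\frac1{\sinh2\nu t}.
$$

The function $\mathsf w$ decays exponentially at infinity. Near the origin,

$$
\mathsf w(t)=-\frac{1-1/\nu}{4t}+\mathsf w_0+O(t),
$$

with $\mathsf w_0=0$ for $\gamma>0$ and $\mathsf w_0=\frac34$ for $\gamma=0$.

### 5.1 The scaling limit

The function $t\,\mathsf w(t)$ is integrable, so $(\log\mathcal F)''$ vanishes at infinity by the Riemann–Lebesgue lemma. When $\xi_1,\xi_2\to\infty$ at fixed difference, only the factor $\mathcal F(\xi_1-\xi_2)$ survives in (33).

**Corollary 7** (the formula of [5]). *Let the two Kondo temperatures tend to $0$ at fixed ratio $e^{\pi x}$. The limit may be taken after $L\to\infty$, or jointly with it under the condition $T_K^{(1)},T_K^{(2)}\ge L^{-1+\epsilon}$. Then $\langle\psi_{\xi_1}|\psi_{\xi_2}\rangle\to\mathcal F(x)$, for every $-1<\Delta\le1$.*

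### 5.2 The onset of the orthogonality catastrophe

The expansion of $\mathsf w$ gives

$$
\log\mathcal F(x)=-\tfrac\pi4(1-1/\nu)\,x+\mathsf w_0\log x+O(1),\qquad x\to+\infty.
$$

**Corollary 8.** *Fix $\xi_1$ and let $T=e^{-\pi\xi_2}$. For large $L$ and $L^{-1+\epsilon}\le T\le\frac12$, with constants depending also on $\xi_1$,*

$$
\langle\psi_{\xi_1}|\psi_{\xi_2}\rangle\asymp
\begin{cases}T^{(1-\gamma/\pi)/4},&0<\gamma<\pi,\\[2pt] T^{1/4}\,|\log T|^{9/8},&\gamma=0.\end{cases}
$$

The power of $T$ is the Anderson exponent predicted for the Kondo impurity [4,5], with the larger Kondo length in the role of the system size.

## 6 Conclusion

We have computed the overlap between the ground states of the Kondo spin chain at two different couplings, and proved that its scaling limit is the function proposed in [5]. The Gaudin extraction, used in [10] for a gapped chain, remains exact in the limit for this gapless one, because the quench barely displaces the extreme Bethe roots.

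Two questions are not settled here. When one Kondo temperature is of order $1/L$ or smaller, and in particular for a completely decoupled impurity, our bound on the remainder is no longer small. Also, the proof concerns the integrable chain (2), and does not show that other regularisations of the Kondo problem have the same scaling limit.

## A Proof of Proposition 1

The identification of the ground state follows the continuity argument of Yang and Yang [20]. The representation (34) goes back to [21]. For rigorous analyses of the periodic chain, see [22,23].

### A.1 An equation for the counting function

With the convention $\hat g=\int e^{2ixt}g(x)\,dx$,

$$
\widehat{p'}=\frac{\sinh(\nu-1)t}{\sinh\nu t},\qquad \hat K=\frac{\sinh(\nu-2)t}{\sinh\nu t}.
$$

The resolvent kernel $\mathsf R$, defined by $\mathsf R+K*\mathsf R=K$, has the transform

$$
\hat{\mathsf R}=\frac1{2\cosh t}\,\frac{\sinh(\nu-2)t}{\sinh(\nu-1)t}.
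$$

Both $\mathsf R$ and $\mathsf R'$ are integrable.

Consider an ordered solution of $z(\lambda_j)=j$. Put $\lambda_0=0$, $n(x)=\frac12\sum_{|l|\le N}\operatorname{sgn}(x-\lambda_l)$ and $r=n-z$. Then (7) becomes

$$
z=z_*+b+\theta-K*(n-z_*)=z_*+\beta-\mathsf R*r,\qquad \beta=b+\theta-\mathsf R*(b+\theta). \tag{34}
$$

At $+\infty$ we have $z_*\to N$, $\beta\to\frac12$, $\beta'\to0$ and $z\to N+\frac12$. Also, $z_*'\asymp e^{\pi(\Lambda-|x|)}$ on $\mathbb R$.

We say that the solution is *regular* if $|r|\le\frac12$. For a regular solution, $z-z_*$ and $z'-z_*'$ are bounded. So is $n-z_*$, and the first form of (34) gives property 2 once $\lambda_N\le\Lambda+C$ is known. We now prove properties 1 and 3 for regular solutions, and show that regularity persists under small changes of the parameters.

### A.2 The case $\gamma\le\pi/2$

Here $\hat K\ge0$, so $\mathcal M\ge1$ as soon as the weights $\omega_l$ are positive.

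The kernel $\mathsf R$ is a convolution of two non-negative even functions decreasing on $\mathbb R_+$, so it has the same properties. Moreover, $\hat{\mathsf R}\le(1+e^{2|t|})^{-1}$. For a regular solution, therefore,

$$
|\mathsf R*r|\le\tfrac14,\qquad |(\mathsf R*r)'|\le\mathsf R(0)\le\frac{\log2}\pi<0.23.
$$

The limits of $\beta$ and $\beta'$ are uniform in $\gamma\in[0,\frac\pi2]$. This is because $b'$, $K$ and $\mathsf R$ decrease on $\mathbb R_+$ and depend continuously on $\gamma$ in $L^1$.

We claim that, for large $L$,

$$
z'(x)\ge\tfrac12z_*'(x)\qquad\text{whenever } x\ge0\text{ and } z(x)\le N. \tag{35}
$$

For $x\le\bar\xi$ this is clear, since $z_*'\ge cL^\epsilon$. For $x\ge\bar\xi$ we use $f'=\frac12\cos2\pi f\ge2(\frac14-f)$, valid on $\mathbb R_+$. With (34) it gives

$$
z_*'\ge2(N-z_*)\ge2(\beta-\tfrac14)=\tfrac12-o(1),
$$

whereas $z'\ge z_*'-0.23-o(1)$. This proves (35).

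It follows that $\{|z|\le N\}=[-\lambda_N,\lambda_N]$. Since $z_*'(\lambda_N)\ge c$ and $N-z_*(\lambda_N)\le1$, property 1 holds. Beyond $\lambda_N$ we have $N<z\le N+\frac34+o(1)$, and $z\to N+\frac12$. Together with (35), these strict inequalities show that regularity is an open condition.

### A.3 The case $\gamma>\pi/2$

Now $K<0$ and $\|K\|_1=2\gamma/\pi-1<1$. Hence

$$
z'(x)=z_{\rm s}'(x)+\sum_{l\ne0}|K(x-\lambda_l)|>0,
$$

and every ordered solution is regular. Since $z-z_*$ is bounded, $\lambda_N\ge\Lambda-C$, and at most $C$ roots exceed $\Lambda$.

Suppose that the last $M$ roots exceed $x_0+g$, where $x_0=\max(\Lambda,\lambda_{N-M})$ and $g>0$. We sum the identities $N+\frac12-j=\int_{\lambda_j}^\infty z'$ over these roots.

- The left sides add up to $M^2/2$.
- The mutual contributions of the $M$ roots add up to $\|K\|_1M^2/2$.
- Every other term of $z'$ is comparable to a multiple of $e^{-2\gamma x}$ for $x\ge x_0$, and $z'(x_0)\le C$. These terms contribute at most $CMe^{-\pi g}$.

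Hence $g\le C$, and so $\lambda_N\le\Lambda+C$. This bound is uniform for $\gamma$ in compact subsets of $[\frac\pi2,\pi)$. Property 1 follows from $z'=z_*'+O(1)$ away from the ends, and from $z'(x)\ge|K(x-\lambda_N)|$ near $\lambda_N$.

For property 3, extend a real vector $v$ by $v_{-l}=-v_l$. We have to show that

$$
\sum_{l\ne0}z_{\rm s}'(\lambda_l)\,v_l^2+\frac12\sum_{j,l\ne0}|K(\lambda_j-\lambda_l)|\,(v_j-v_l)^2\ge c\sum_{l\neq0}z'(\lambda_l)\,v_l^2.
$$

Cut $[0,\lambda_N]$ into consecutive intervals $I_0,I_1,\dots$ of large but bounded length. The interval $I_k$ contains $N_k$ roots, with $N_k\asymp z'$ on $I_k$, so $N_k$ decreases geometrically with $k$. Let $a_k$ be the root mean square of $v$ over $I_k$. The left side is at least

$$
c\Big[N_0^2a_0^2+\sum_{k\ge1}N_k^2\,(a_k-a_{k-1})^2\Big].
$$

Now $N_ka_k\le N_ka_0+\sum_{1\le j\le k}(N_k/N_j)\,N_j|a_j-a_{j-1}|$. By Young's convolution inequality, the bracket is at least $c\sum_kN_k^2a_k^2$, which is the required bound.

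### A.4 Continuation

At $\gamma=\pi/2$ and $\xi=0$, one has $K=0$ and $z=(2L+2)f$. The equations $z(\lambda_j)=j$ then have a regular solution, and it describes the free-fermion ground state.

The Jacobian of the Bethe equations is $\mathcal M\operatorname{diag}(1/\omega_l)$, which is invertible at every regular solution. The implicit function theorem thus continues the solution locally in $(\gamma,\xi)$, and regularity persists by sections A.2 and A.3. Since the roots stay bounded, limits of regular solutions are regular solutions. The solution therefore extends to the whole parameter range.

The corresponding Bethe vector has non-zero norm by section 2.2, and it depends continuously on the parameters. The lowest eigenvalue of $\mathbf H_\xi$ in the sector of zero magnetisation is always simple, so this vector remains the ground state. ∎
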